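\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SINR}{\mathtt{SINR}}
\newcommand{\SNR}{\mathtt{SNR}}

\begin{document}
\title{Heterogeneous Cellular Networks with Idle Cells: An Exact Downlink SINR Analysis at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jo, Sang, Xia and Andrews found the downlink outage probability of a $K$-tier Poisson network with biased association, assuming that every base station (BS) transmits. We remove that assumption. Users have a finite density $\mu$, and a BS without users is silent. Earlier analyses of this model approximate the active BSs by an independent thinning. We give the exact outage probability, for arbitrary densities, powers, biases, path loss exponents and noise, as a series that converges geometrically at each $\mu$ and uniformly over all $\mu$. We then determine how fast the full-load formula is approached. Its error has order $\mu^{-3}$ for ordinary Voronoi cells, $\mu^{-1}$ for unequal biased powers, and $\mu^{-\alpha_{\min}/\alpha_{\max}}$ for unequal path loss exponents. The usual gamma approximation predicts $\mu^{-7/2}$ in all three cases. For a common exponent $\alpha$ and no noise, we prove that independent thinning underestimates the odds of outage by a factor of at most $2\alpha$, but can overestimate them by an arbitrarily large factor. Finally, we derive the exact joint law of SINR and cell load, and hence the rate distribution.
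\end{abstract}

\section{Introduction}
A heterogeneous cellular network (HCN) combines several tiers of base stations (BSs) that differ in density, power and propagation. Association biases steer users towards the small cells, which would otherwise carry little traffic. Even so, a small cell often has no user, and it then need not transmit. The interference at a user therefore depends on the sizes of the surrounding cells. These sizes depend on one another and on the distances that determine the user's signal-to-interference-plus-noise ratio (SINR). The aim of this paper is to find the SINR distribution with all of this dependence retained.

\subsection{Motivation and Related Work}
Jo, Sang, Xia and Andrews \cite{Jo} extended the Poisson model of \cite{ABG} to $K$ tiers with biasing. Their Theorem 1 gives the outage probability when all BSs have full queues, and they leave the removal of this hypothesis to future work. Much more is now known at full load, including the law of the SINR process under general propagation \cite{BK} and the meta distribution with biasing \cite{WHT}.

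At finite load, Lee and Huang \cite{LH} and Yu and Kim \cite{YK} silence the empty cells and treat the remaining BSs as an \emph{independent thinning}. They obtain the thinning probability from an empirical gamma fit, with shape $3.5$, to the Voronoi cell area \cite{FN}. Multi-tier versions appear in \cite{LF,Ma}, and \cite{DGA} studies independent activity with prescribed probabilities. Ding et al.\ \cite{Ding} support the approximation by simulation and note that it lacks a theoretical proof. Rate analyses such as \cite{SDA} also treat the serving cell's load as independent of the SINR, and \cite{SD} describes the joint law as intractable. We know of no earlier exact outage formula at finite load, nor of an error guarantee for independent thinning.

We use several existing ideas. Moments of Voronoi areas were written as integrals of void probabilities by Gilbert \cite{Gil}, and expansions of Poisson functionals in the intensity are developed in \cite{Bla}. The Laguerre expansion of a Laplace transform is classical \cite{Weeks}. Our tail bound combines the familiar six-cone bound on a Voronoi cell with the gamma-type argument of M{\o}ller and Zuyev \cite{MZ}. The area law of a single Voronoi cell is studied in \cite{Zuy,Cal}, and small cells of hyperplane tessellations in \cite{Bon}. We claim no priority for the small-area exponent of a single Voronoi cell.

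\subsection{Contributions}
First, we show that coverage, as a function of the user density, is the Laplace transform of one random area. An explicit exponential moment bound for this area gives the \emph{exact outage probability at every load} (Theorem~\ref{th:main}). The result of \cite{Jo} is the leading term.

Next, we find the \emph{exact order of the error in the full-load formula} for every choice of network parameters, with the leading constant whenever the path loss exponents agree (Theorem~\ref{th:heavy}). We also decide whether \emph{independent thinning} is accurate up to a constant factor in an interference-limited network (Theorem~\ref{th:thin}). It is for ordinary Voronoi cells. For a general HCN only one of the two inequalities holds.

Finally, we obtain the \emph{joint law of SINR and load} when each BS transmits with a probability that is an arbitrary function of its number of users (Theorem~\ref{th:rate}).

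The exact expressions are series of finite-dimensional integrals, not closed forms. As in \cite{LH,YK,Ding}, load means a snapshot of the users with data to receive. We do not model queue dynamics.

\section{Downlink System Model}
A BS is a pair $b=(y,j)$ of a location and a tier $j\in\{1,\dots,K\}$. The BSs form a Poisson point process (PPP) $\Phi$ with intensity $\Lambda(\dd b)=\lambda_j\dd y$. Tier $j$ has density $\lambda_j>0$, power $P_j>0$, bias $B_j>0$ and path loss exponent $\alpha_j>2$. Users form an independent PPP $\Psi$ of density $\mu$, to which we add a typical user at the origin $o$. The fading gains $h_b$ are independent unit-mean exponentials. The noise power is $W\ge0$, and $L_0$ is the path gain at unit distance.

We repeatedly use the Mecke equation \cite[Ch.~4]{LP}. For $F\geq0$, with the sum taken over distinct points,
\[
\E\sum_{b_1,\dots,b_n\in\Phi}F(b_1,\dots,b_n,\Phi)=\int\E F(b_1,\dots,b_n,\Phi\cup\{b_1,\dots,b_n\})\prod_i\Lambda(\dd b_i).
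\]
We write $\E^b$ for expectation when $b$ is added to $\Phi$.

\subsection{Cell Association and Base Station Activity}
Let $S(b,u)=P_j|u-y|^{-\alpha_j}$ and $\beta(b,u)=B_jS(b,u)$. The cell $C(b)$ is the set of locations $u$ at which $b$ maximizes $\beta(\cdot,u)$. Ties occupy zero area. Thus $u\in C(b)$ exactly when $\Phi$ has no point in
\[
D(u,b)=\{b':\beta(b',u)>\beta(b,u)\}.
\]
The tier-$l$ part of $D(u,b)$ is the disc about $u$ of radius $(P_lB_l/\beta(b,u))^{1/\alpha_l}$.

Let $b_0$ serve the typical user, and let $N_b=\Psi(C(b))$. A BS $b\ne b_0$ is \emph{active} if $N_b\geq1$, and
\[
\SINR=\frac{h_{b_0}S(b_0,o)}{\sum_{b\neq b_0\ \mathrm{active}}h_bS(b,o)+W/L_0}.
\]
Fix a threshold $\tau>0$ and a tier $k$. Let $\A_k$ be the probability that $b_0$ is in tier $k$, and let $\Out_k(\mu)$ be the probability that $\SINR\le\tau$ given that event. The network outage probability is $\sum_k\A_k\Out_k(\mu)$. The value $\mu=\infty$ means that all BSs are active.

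If $b_0$ is in tier $k$ at distance $x$, define
\begin{gather*}
\SNR=\frac{P_kL_0x^{-\alpha_k}}{W},\qquad \widehat B_j=\frac{B_j}{B_k},\qquad z_j=\Big(\frac{P_jB_j}{P_kB_k}x^{\alpha_k}\Big)^{1/\alpha_j},\qquad T_j=\pi\lambda_jz_j^2,\\
w_j(r)=\frac{1}{1+(\widehat B_j/\tau)(r/z_j)^{\alpha_j}},\qquad \rho_j=\int_1^\infty\frac{\dd t}{1+(\widehat B_j/\tau)t^{\alpha_j/2}}.
\end{gather*}
Write $w(b)=w_j(|y|)$. Then $1-w(b)=(1+\tau S(b,o)/S(b_0,o))^{-1}$ and $\lambda_j\int_{|y|>z_j}w_j\,\dd y=\rho_jT_j$.

Put $T=\sum_jT_j=\Lambda(D(o,b_0))$. The law of $b_0$ is $e^{-T}\Lambda(\dd b_0)$, and $T$, taken over all serving tiers, is a unit exponential. Given $b_0$, the other BSs form a PPP outside $D(o,b_0)$. In this notation, Theorem 1 of \cite{Jo} reads
\begin{equation}\label{eq:Jo}
p_\infty\triangleq\A_k(1-\Out_k(\infty))=\int_0^\infty\sigma_k(\dd x),\qquad
\sigma_k(\dd x)=2\pi\lambda_kx\,e^{-\tau/\SNR-\sum_j(1+\rho_j)T_j}\dd x .
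\end{equation}

\subsection{The Region That Must Contain No User}
Given $\Phi$, \emph{mark} each $b\ne b_0$ independently with probability $w(b)$. Given $b_0$, the marked and unmarked BSs are independent PPPs. The marked set $H$ is finite, with mean $\rho_jT_j$ in tier $j$. Let
\[
U=\bigcup_{b\in H}C(b),\qquad U_+=U\cup C(b_0),\qquad V=|U|,\qquad V_+=|U_+|,
\]
where $|\cdot|$ denotes area. Let $\one_k$ indicate that $b_0$ is in tier $k$, and put $\chi=\one_ke^{-\tau/\SNR}$.

\begin{lemma}\label{lem:rep}
For $0\le\mu<\infty$,
\[
p(\mu)\triangleq\A_k(1-\Out_k(\mu))=\E[\chi e^{-\mu V}].
\]
Moreover, $p_\infty=\E[\chi\one\{V=0\}]$.
\end{lemma}
\begin{proof}
Averaging over the fading gives
\[
\Prob[\SINR>\tau\mid\Phi,\Psi]=e^{-\tau/\SNR}\prod_{b\ne b_0\ \mathrm{active}}(1-w(b)).
\]
The product is the conditional probability that no active BS is marked, that is, that $\Psi(U)=0$. Since $U$ is independent of $\Psi$, averaging over $\Psi$ gives $e^{-\mu V}$. Every cell has positive area, so $V=0$ exactly when $H=\emptyset$. Given $b_0$, this has probability $e^{-\sum_j\rho_jT_j}$.
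\end{proof}

The moments of $V$ are explicit. Let $\mathcal P$ be a partition of $\{0,\dots,n\}$, and let $I_0$ be the block containing $0$. Take locations $u_0=o,u_1,\dots,u_n$ and one BS $b_I$ for each block $I$, with $b_{I_0}=b_0$. Put $D_*=\bigcup_{I\in\mathcal P}\bigcup_{i\in I}D(u_i,b_I)$ and
\begin{equation}\label{eq:Q}
\dd Q_{\mathcal P}=\chi\,\one\{\text{no }b_I\text{ lies in }D_*\}\,e^{-\Lambda(D_*)}\prod_{I\ne I_0}w(b_I)\prod_{I\in\mathcal P}\Lambda(\dd b_I)\prod_{i=1}^n\dd u_i .
\end{equation}
Here $\Lambda(D_*)$ is the sum over $l$ of $\lambda_l$ times the area of a union of $n+1$ given discs. The integrand contains no random quantity and does not involve $\mu$.

\begin{lemma}\label{lem:mom}
Let $\varphi\geq0$ depend only on the partition of $u_0,\dots,u_n$ by serving BS and on the tiers of those BSs. Then $\E[\chi\int_{U_+^n}\varphi\,\dd u]=\sum_{\mathcal P}\int\varphi\,\dd Q_{\mathcal P}$. In particular,
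\begin{equation}\label{eq:mn}
m_n\triangleq\E[\chi V^n]=\sum_{\mathcal P:\ I_0=\{0\}}\int\dd Q_{\mathcal P}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $u_1,\dots,u_n$, sum over the partition and its distinct serving BSs, and apply the Mecke equation. Each $b_I$ serves its block exactly when no BS lies in $D_*$. This gives the indicator and the exponential in \eqref{eq:Q}. All the $u_i$ lie in $U_+$ exactly when every $b_I$ with $I\ne I_0$ is marked, which gives the factors $w(b_I)$. They all lie in $U$ when, in addition, $I_0=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let
\begin{equation}\label{eq:s}
s=\min_j\frac{\lambda_j}{20(1+\rho_j)}.
\end{equation}
Then $\E[\one_ke^{sV_+}]\le3$.
\end{lemma}
\begin{proof}See Appendix~\ref{ap:exp}.\end{proof}

\section{Outage Probability}
\subsection{General Case and Main Result}
Lemma~\ref{lem:exp} justifies a Taylor expansion of $p(\mu)$ only for $\mu\le s$. Changing the expansion variable extends it to all loads.

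\begin{theorem}\label{th:main}
Let $p_\infty$, $m_i$ and $s$ be given by \eqref{eq:Jo}, \eqref{eq:mn} and \eqref{eq:s}, and put
\[
\zeta=\frac{\mu}{\mu+s},\qquad c_n=\sum_{i=0}^n\binom ni\frac{(-s)^i}{i!}m_i-p_\infty .
\]
For every $0\le\mu<\infty$, the outage probability of a tier-$k$ user is
\begin{equation}\label{eq:main}
\Out_k(\mu)=\Out_k(\infty)-\frac{1-\zeta}{\A_k}\sum_{n=0}^\infty c_n\zeta^n .
\end{equation}
The coefficients satisfy $|c_n|\le2$ and $c_n\to0$. Keeping $M$ terms causes an error of at most $\A_k^{-1}\zeta^M\sup_{n\ge M}|c_n|$. Hence the convergence is geometric for each $\mu$ and uniform in $\mu$.
\end{theorem}
\begin{proof}
Let $\mathsf L_n(t)=\sum_{i=0}^n\binom ni(-t)^i/i!$ be the Laguerre polynomials. For $t\geq0$ and $0\le\zeta<1$ they satisfy \cite[Secs.~5.1, 7.21, 8.22]{Sze}
\[
\sum_{n\geq0}\mathsf L_n(t)\zeta^n=\frac{e^{-t\zeta/(1-\zeta)}}{1-\zeta},\qquad|\mathsf L_n(t)|\le e^{t/2},
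\]
and $\mathsf L_n(t)\to0$ for each $t>0$. Taking $t=sV$ gives
\begin{equation}\label{eq:lag}
e^{-\mu V}=(1-\zeta)\sum_{n\ge0}\zeta^n\mathsf L_n(sV).
\end{equation}
Since $\mathsf L_n(0)=1$, Lemma~\ref{lem:rep} shows that $c_n=\E[\chi\mathsf L_n(sV)\one\{V>0\}]$. By Lemma~\ref{lem:exp} and the Cauchy--Schwarz inequality, the dominating variable $\chi e^{sV/2}$ has mean at most $\sqrt3$. Thus $|c_n|\le2$, and $c_n\to0$ by dominated convergence. The same domination lets us multiply \eqref{eq:lag} by $\chi\one\{V>0\}$ and take expectations term by term. This proves \eqref{eq:main}. The error bound follows by summing a geometric series.
\end{proof}

The proofs so far use only that $0\le w\le1$ and that $\lambda_j\int_{|y|>z_j}w_j\,\dd y$ is a finite constant $\rho_j$ times $T_j$. They therefore cover any interferer fading $h$ of finite mean, with $w(b)=1-\E e^{-\tau hS(b,o)/S(b_0,o)}$. Replacing $1-w$ by $(1-w)^q$ and $\chi$ by $\chi^q$ gives the moment of order $q>0$ of $\Prob[\SINR>\tau\mid\Phi,\Psi]$. This extends the meta distribution moments of \cite{WHT} to finite load.

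The coefficient $c_n$ involves integrals of dimension up to $4n+2$, and many terms may be needed when $\mu\gg s$. The first moments already give bounds at every load.

\begin{corollary}
The coverage $p(\mu)$ is completely monotone in $\mu$. With $d=m_0-p_\infty$,
\[
p_\infty+d\,e^{-\mu m_1/d}\le p(\mu)\le m_0-\frac{m_1^2}{m_2}\big(1-e^{-\mu m_2/m_1}\big).
\]
\end{corollary}
\begin{proof}
Complete monotonicity follows from Lemma~\ref{lem:rep}. For the lower bound, apply Jensen's inequality to $e^{-\mu v}$ under the probability weight $\chi\one\{V>0\}/d$. For the upper bound, apply it to the convex function $(1-e^{-\mu v})/v$ under the weight $\chi V/m_1$.
\end{proof}

\subsection{Special Case: Heavy Load}
Let $\Delta_k(\mu)=\A_k(\Out_k(\infty)-\Out_k(\mu))$ be the coverage that the full-load formula misses. When all exponents equal $\alpha$, define
\[
\omega_j=(P_jB_j)^{1/\alpha},\qquad\eta_{jl}=(\omega_l/\omega_j-\omega_j/\omega_l)^2 .
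\]
If $\omega_j<\omega_l$, the region in which a tier-$j$ BS beats a tier-$l$ BS at distance $d$ is an Apollonius disc of area $\pi d^2/\eta_{jl}$.

\begin{theorem}\label{th:heavy}
As $\mu\to\infty$, the following hold for every $k$, $\tau$ and $W$.

(a) Suppose the $\alpha_j$ are equal and the $\omega_j$ are equal. With $\lambda=\sum_j\lambda_j$ and $\bar w=\sum_j\lambda_jw_j/\lambda$,
\[
\mu^3\Delta_k(\mu)\to\frac{16\pi^2\lambda^3}{15}\int_0^\infty\Big[\lambda\int_{|y|>x}\bar w(1-\bar w)^3\dd y+\bar w(x)(1-\bar w(x))^2\Big]\sigma_k(\dd x).
\]

(b) Suppose the $\alpha_j$ are equal and the $\omega_j$ are not all equal. Then
\[
\mu\Delta_k(\mu)\to\sum_{j,l:\ \omega_j<\omega_l}\lambda_j\eta_{jl}\int_0^\infty\Big[\lambda_l\int_{|y|>z_l}w_j(1-w_l)\dd y+\one\{l=k\}w_j(x)\Big]\sigma_k(\dd x).
\]

(c) Suppose $\gamma=\min_j\alpha_j/\max_j\alpha_j<1$. Then $\mu^\gamma\Delta_k(\mu)$ stays between two positive constants.
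\end{theorem}
\begin{proof}See Appendix~\ref{ap:heavy}.\end{proof}

Both limits are finite and positive. Among equal BSs, three close neighbors are needed to make a cell small. In an HCN, one stronger neighbor suffices. The gamma approximation takes a cell of mean load $\N$ to be empty with probability $(1+\N/3.5)^{-3.5}$. It therefore gives order $\mu^{-7/2}$, which is incorrect in every case.

\begin{corollary}\label{cor:unb}
In case (b), assume $W=0$ and no biasing. Let $Z(\tau)=\int_1^\infty(1+t^{\alpha/2}/\tau)^{-1}\dd t$. Then $\mu(\Out_k(\infty)-\Out_k(\mu))$ tends to
\[
\sum_{j,l:\ P_j<P_l}\frac{\lambda_j\eta_{jl}}{1+Z(\tau)}\left[\frac{\A_lP_j}{P_l-P_j}\,\frac{Z(\tau)-Z(\tau P_j/P_l)}{1+Z(\tau)}+\one\{l=k\}\frac{\tau P_j}{P_k+\tau P_j}\right].
\]
\end{corollary}
\begin{proof}
Here $T_l=\A_lT$, $\sigma_k=\A_ke^{-(1+Z(\tau))T}\dd T$ and $w_j(1-w_l)=P_j(w_l-w_j)/(P_l-P_j)$. Substitute $t=(|y|/z_l)^2$ and integrate.
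\end{proof}

At full load, all tiers of such a network have the same outage probability \cite[Cor.~2]{Jo}. The last term shows that this equality fails at order $1/\mu$.

\subsection{Special Case: Interference-Limited Network}
Let $W=0$ and $\alpha_j=\alpha$. Given the serving tier, $T$ is a unit exponential and $T_j=\A_jT$. A tier-$j$ cell has mean area $v_j=\A_j/\lambda_j$ and mean load $\N_j=\mu v_j$. It is active with probability $\bar a_j=1-\E^be^{-\mu|C(b)|}$.

We compare the true odds of outage, $\Omega_k=\Out_k/(1-\Out_k)$, with those predicted by independent thinning. To isolate the effect of independence, we give the approximation the true probabilities $\bar a_j$. Replacing $\rho_j$ by $\bar a_j\rho_j$ in \eqref{eq:Jo} shows that its odds are
\[
\widetilde\Omega_k=\sum_j\A_j\rho_j\bar a_j .
\]

\begin{theorem}\label{th:thin}
(a) For all $K$, densities, powers, biases, thresholds and loads,
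\[
\Omega_k\le2\alpha\sum_j\A_j\rho_j\frac{\N_j}{1+\N_j}\le2\alpha\,\widetilde\Omega_k .
\]
(b) If the products $P_jB_j$ are equal, in particular if $K=1$, then also $\Omega_k\ge\widetilde\Omega_k/600$.

(c) For every $\alpha>2$, the infimum of $\Omega_1/\widetilde\Omega_1$ over unbiased two-tier networks, thresholds and loads is $0$.
\end{theorem}
\begin{proof}See Appendix~\ref{ap:thin}.\end{proof}

We have not optimized the constants. The mechanism in (c) is that a macro user with high SINR is close to its BS. The picocells around it are then unusually small, and so they are mostly idle.

\section{Spectral Efficiency}
We now allow a tier-$j$ interferer with $n$ users to transmit with any probability $a_j(n)\in[0,1]$, where $a_j(0)=0$. These decisions are independent given $\Phi$ and $\Psi$. For example, $a_j(n)=\min\{1,n/R\}$ describes $R$ resource blocks with one block per user. For a function $0\le f\le1$, let
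\[
J(\tau,f)=\E[\one_k\one\{\SINR>\tau\}f(N_{b_0})].
\]
For a partition $\mathcal P$ of $\{0,\dots,n+i\}$, let $n_I=|I\cap\{1,\dots,n\}|$ and let $j_I$ be the tier of $b_I$. Define
\[
\varphi_n=f(n_{I_0})\prod_{I\ne I_0}(1-a_{j_I}(n_I)),\qquad m_{n,i}=\sum_{\mathcal P}\int\varphi_n\,\dd Q_{\mathcal P}.
\]

\begin{theorem}\label{th:rate}
For every $0<\mu<\infty$,
\[
J(\tau,f)=(1-\zeta)\sum_{n\ge0}\frac{\mu^n}{n!}\Bigg(\sum_{l\ge0}\zeta^l\sum_{i=0}^l\binom li\frac{(-s)^i}{i!}m_{n,i}\Bigg).
\]
Keeping the terms with $n<M$ and $l<L$ causes an error of at most $3\zeta^M+3\zeta^L\sum_{n<M}(2\mu/s)^n$.
\end{theorem}
\begin{proof}
Given $\Phi$ and $\Psi$, the coverage probability is $e^{-\tau/\SNR}\prod_{b\ne b_0}(1-a_j(N_b)w(b))$, where $j$ is the tier of $b$. The product is the mean of $\prod_{b\in H}(1-a_j(N_b))$ over the marks. Conditioning on the number of users in $U_+$ gives
\[
J(\tau,f)=\sum_{n\geq0}\frac{\mu^n}{n!}\E\Big[\chi e^{-\mu V_+}\int_{U_+^n}\varphi_n\,\dd u\Big].
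\]
By Markov's inequality and Lemma~\ref{lem:exp}, the terms with $n\ge M$ total at most
\[
\E[\one_k\one\{\Psi(U_+)\ge M\}]\le\zeta^M\E[\one_k\zeta^{-\Psi(U_+)}]=\zeta^M\E[\one_ke^{sV_+}]\le3\zeta^M.
\]
In each term, expand $e^{-\mu V_+}$ as in \eqref{eq:lag}. The remainder after $L$ terms is at most $\zeta^Le^{sV_+/2}$. Also $\mu^nV_+^n/n!\le(2\mu/s)^ne^{sV_+/2}$, so the expected remainder is at most $3\zeta^L(2\mu/s)^n$. Finally, $\E[\chi V_+^i\int_{U_+^n}\varphi_n\,\dd u]=m_{n,i}$ by Lemma~\ref{lem:mom}.
\end{proof}

Taking $f(n')=\one\{n'=n\}$ gives the joint law of SINR and load. Under round-robin scheduling the user's rate is $\mathcal R=\ln(1+\SINR)/(N_{b_0}+1)$ nats/s/Hz, and for $r>0$,
\[
\Prob[\mathcal R>r\mid\text{tier }k]=\frac1{\A_k}\sum_{n\ge0}J\big(e^{r(n+1)}-1,\one\{\cdot=n\}\big).
\]
The integral $\A_k^{-1}\int_0^\infty J(e^t-1,f)\,\dd t$ is the mean throughput when $f(n)=1/(n+1)$. When $f=1$ it is the average ergodic rate, which extends Theorem 2 of \cite{Jo} to finite load.

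\section{Numerical Results}
We evaluate the heavy-load constants for $\alpha=4$, $\tau=1$, $W=0$ and no biasing. The values come from the formulas above, not from simulation. Here $Z(\tau)=\sqrt\tau\arctan\sqrt\tau$, so $\Out_k(\infty)=\pi/(4+\pi)\approx0.440$.

\textbf{One tier.} Since $\int_1^\infty t^6(1+t^2)^{-4}\dd t=(15\pi+44)/192$, Theorem~\ref{th:heavy}(a) gives
\[
\Out_1(\infty)-\Out_1(\mu)\sim\frac{16\pi^2}{15}\left[\frac{15\pi+44}{192(1+\pi/4)^2}+\frac1{8(1+\pi/4)}\right]\frac{\lambda^3}{\mu^3}\approx2.30\,\frac{\lambda^3}{\mu^3}.
\]
Independent thinning with the gamma fit gives about $19.8\,(\lambda/\mu)^{7/2}$.

\textbf{Two tiers.} Let $P_1=100P_2$ and $\lambda_2=10\lambda_1$, so that $\A_1=1/2$ and $\eta_{21}=8.1$. By Corollary~\ref{cor:unb}, the reduction in outage is asymptotically $0.0549\,\lambda_2/\mu$ for macro users and $0.00995\,\lambda_2/\mu$ for pico users. Independent thinning predicts the same reduction for both.

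\section{Conclusions}
The full-load hypothesis in the outage theorem of \cite{Jo} can be removed without an independence assumption or a fitted area law. Heterogeneity changes the order at which idle cells matter, and it can make independent thinning arbitrarily pessimistic. We have not found a closed form at finite load. The constant in Theorem~\ref{th:heavy}(c) and the best constants in Theorem~\ref{th:thin} also remain open.

\appendix[]
\subsection{Proof of Lemma \ref{lem:exp}}\label{ap:exp}
Condition on $b_0$, in tier $k$, and on $H$. The unmarked tier-$j$ interferers form a PPP $\Pi_j$ with intensity $\Lambda_j'=\lambda_j(1-w_j)\one\{|y|>z_j\}\dd y$. The measure $\lambda_j\dd y-\Lambda'_j$ is nonnegative and has total mass $(1+\rho_j)T_j$.

At each tier-$j$ point $y$ of $H\cup\{b_0\}$, divide the plane into six $60^\circ$ cones with apex $y$. Cut each cone off at its nearest point of $\Pi_j$, which exists almost surely. If $u$ and $y'$ lie in the same cone and $0<|y'-y|<|u-y|$, the law of cosines gives $|u-y'|<|u-y|$. Hence the six sectors cover the cell of $y$. Let $n_j$ be the total number of tier-$j$ sectors and $F_j$ their union. Then
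\begin{equation}\label{eq:Vbound}
V_+\le\sum_j|F_j|\le\sum_j\frac{\Lambda_j'(F_j)+(1+\rho_j)T_j}{\lambda_j}.
\end{equation}

We claim that
\begin{equation}\label{eq:gamma}
\E[e^{\theta\Lambda'_j(F_j)}\mid b_0,H]\le(1-\theta)^{-n_j},\qquad0\le\theta<1.
\end{equation}
Call a finite set $G$ admissible if every cone meets $G$ and every point of $G$ is the nearest point of $G$ in some cone. Then $G$ has at most $n_j$ points. Let $F(G)$ be the union of the sectors it determines. Up to null events, $G$ is the set of cutting points of $\Pi_j$ exactly when $G$ is admissible, $G\subset\Pi_j$, and $\Pi_j\setminus G$ avoids $F(G)$. By the Mecke equation, the left side of \eqref{eq:gamma} is $\sum_{l\le n_j}e_l$, where
\[
e_l=\frac1{l!}\int_{G\ \mathrm{admissible}}e^{-(1-\theta)\Lambda'_j(F(G))}(\Lambda'_j)^l(\dd G).
\]
For a PPP of intensity $(1-\theta)\Lambda_j'$, the same argument shows that $(1-\theta)^le_l$ is the probability of having $l$ cutting points. Thus $\sum_{l\le n_j}(1-\theta)^le_l=1$, which implies \eqref{eq:gamma}.

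Put $\theta_j=s/\lambda_j$. The processes $\Pi_j$ are independent, and $n_j/6-\one\{j=k\}$ is Poisson with mean $\rho_jT_j$. So \eqref{eq:Vbound} and \eqref{eq:gamma} give
\[
\E[e^{sV_+}\mid b_0]\le(1-\theta_k)^{-6}\exp\Big\{\sum_jT_j\big[\theta_j(1+\rho_j)+\rho_j((1-\theta_j)^{-6}-1)\big]\Big\}.
\]
For $\theta\le1/20$ we have $(1-\theta)^{-6}\le(1-6\theta)^{-1}\le1+9\theta$. The prefactor is therefore at most $3/2$, and each square bracket is at most $\theta_j(1+10\rho_j)\le1/2$. Since $\E e^{T/2}=2$, the lemma follows.\hfill$\square$

\subsection{Proof of Theorem \ref{th:heavy}}\label{ap:heavy}
Here $c$ and $c'$ denote positive constants, independent of $\mu$ and $y$, that may change from line to line.

\emph{Step 1: Reduction to one marked cell.}
By Lemma~\ref{lem:rep}, $\Delta_k=\E[\chi e^{-\mu V}\one\{H\neq\emptyset\}]$. Write the indicator as $\sum_{b\in H}1/\#H$ and apply the Mecke equation. With the convention $w(b_0)=0$,
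\begin{equation}\label{eq:palm}
\Delta_k=\int\E^b[\chi\,w(b)e^{-\mu|C(b)|}\Theta]\,\Lambda(\dd b).
\end{equation}
Here $\Theta$ is the mean of $e^{-\mu(V-|C(b)|)}/\#H$ over the other marks, given that $b$ is marked. It satisfies
\begin{equation}\label{eq:theta}
\prod_{b'\ne b}(1-w(b'))\le\Theta\le\prod_{b'\ne b}\big(1-w(b')+w(b')e^{-\mu|C(b')|}\big)\le1 .
\end{equation}

Let $\beta^*=\max_{b'\in\Phi}\beta(b',o)$. Then $w(b)\le w^*(b)\triangleq\min\{1,c|y|^{-\alpha_j}/\beta^*\}$, and this bound remains valid when further BSs are added to $\Phi$. The distance to the nearest tier-1 BS has a Gaussian tail, so $1/\beta^*$ has all moments. Since $\alpha_j>2$,
\begin{equation}\label{eq:dom}
\int(\E[w^*(b)^q])^{1/q}\Lambda(\dd b)<\infty\qquad(1\le q<\infty).
\end{equation}
Let $r_1<r_2<\cdots$ be the distances from $y$ to the points of $\Phi$.

\emph{Step 2: Other cell shapes are negligible in (a) and (b).}
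In case (a), $C(b)$ is a bounded convex polygon, say with $n$ sides. Let $R$ be the distance from $y$ to its farthest vertex. Every neighbor is within $2R$ of $y$, so $r_n\le2R$. Consider the chord through $y$ perpendicular to the direction of that vertex. The chord and the vertex span a triangle inside $C(b)$, so the chord has length at most $2|C(b)|/R$. Each endpoint of the chord is equidistant from $y$ and a neighbor. These two neighbors are distinct, because their displacements from $y$ have projections of opposite sign on the chord. Hence $r_2\le4|C(b)|/R$, and $r_2r_n\le8|C(b)|$. Unless $C(b)$ is a triangle, we conclude that $|C(b)|\ge Y/8$ with $Y=r_2r_4$.

In case (b), let $C_1$ be the cell of $b$ against its nearest BS alone, and let $c_0=\omega_{\min}/(\omega_{\min}+\omega_{\max})$. No BS at distance at least $r$ from $y$ beats $b$ in the open disc $\mathsf B(y,c_0r)$. Thus $C(b)$ contains both $\mathsf B(y,c_0r_1)$ and $C_1\cap\mathsf B(y,c_0r_2)$. If the nearest BS does not have a larger weight $\omega$, then $C_1$ contains a half-plane with $y$ on its boundary. Otherwise $C_1$ is a disc containing $y$, with radius at most $cr_1$. In that case either $C_1\subset\mathsf B(y,c_0r_2)$, so that $C(b)=C_1$, or $r_2\le c'r_1$. Unless $C(b)$ is the Apollonius disc $C_1$, we conclude that $|C(b)|\ge cY$ with $Y=r_2^2$.

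Put $\nu=3$ in case (a) and $\nu=1$ in case (b). With $\lambda=\sum_j\lambda_j$, the variables $\pi\lambda r_i^2$ are the arrival times of a unit-rate Poisson process. The second has density $te^{-t}$. The second and fourth have joint density $t(t'-t)e^{-t'}\le tt'e^{-t'}$ for $t<t'$. It follows that $\E Y^{-q}<\infty$ for $0<q<\nu+1$ in both cases.

For the excluded shapes, $e^{-\mu|C(b)|}\le c(\mu Y)^{-\nu-1/2}$. Apply H\"older's inequality with exponents $11/10$ and $11$, noting that $1.1(\nu+1/2)<\nu+1$. By \eqref{eq:dom}, these shapes contribute $O(\mu^{-\nu-1/2})$ to \eqref{eq:palm}.

\emph{Step 3: The main terms.}
In case (a), apply the Mecke equation to the three neighbors, and write their locations as $y+\mu^{-1/2}t_i$. This produces a factor $\mu^{-3}/3!$. It turns $e^{-\mu|C(b)|}$ into $e^{-|C_t|}$, where $C_t=\{u:2u\cdot t_i\le|t_i|^2,\ i=1,2,3\}$ is required to be bounded.

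To integrate this factor, write $t_i=2d_i(\cos\theta_i,\sin\theta_i)$, so that $\dd t_i=4d_i\,\dd d_i\,\dd\theta_i$. Let $\psi_i$ be the angle of $C_t$ opposite side $i$. Put $g=\prod_i\sin\psi_i$ and $\ell=\sum_id_i\sin\psi_i$. If $R'$ is the circumradius, then $|C_t|=R'\ell=2R'^2g$, so $|C_t|=\ell^2/(2g)$. Therefore
\[
\int e^{-|C_t|}\prod_id_i\,\dd d_i=\frac1{g^2}\int_0^\infty\frac{\ell^5}{5!}e^{-\ell^2/(2g)}\dd\ell=\frac g{15}.
\]
The integral of $g$ over $\psi_1,\psi_2>0$, $\psi_1+\psi_2<\pi$ is $3\pi/8$. Rotations and the two orientations contribute a factor $4\pi$. Hence
\begin{equation}\label{eq:J3}
\frac1{3!}\int_{C_t\ \mathrm{bounded}}e^{-|C_t|}\dd t=\frac{64}{6}\cdot\frac1{15}\cdot4\pi\cdot\frac{3\pi}8=\frac{16\pi^2}{15}.
\end{equation}

In case (b), apply the Mecke equation to the nearest BS, of tier $l$ with $\omega_l>\omega_j$, located at $y+\mu^{-1/2}t$. This produces a factor $\mu^{-1}$, and $\int e^{-\pi|t|^2/\eta_{jl}}\dd t=\eta_{jl}$.

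In both cases, the remaining factors are bounded by $w^*(b)$. By \eqref{eq:dom} we may pass to the limit under the integrals. Fix $y\ne o$, $t$ and $\Phi$. For large $\mu$, the added neighbors alone determine $C(b)$, and $b\neq b_0$.

Every other cell has area bounded below as $\mu\to\infty$. This is clear for the points of $\Phi$ and for the stronger neighbor in (b). In (a), each added neighbor is a vertex of the convex hull of the four added points, so its cell contains a sector of fixed size. The numbers $w(b')$ have an almost surely summable majorant. Thus \eqref{eq:theta} shows that $\Theta\to\prod_{b'\ne b}(1-w(b'))$, evaluated with all added points placed at $y$.

There are now two possibilities. If the serving BS belongs to $\Phi$, averaging over $\Phi$ gives the measure $\sigma_k$. The added points contribute $w$ for $b$ and $1-w$ for each neighbor. They must lie outside $D(o,b_0)$, which means $|y|>x$ in (a) and $|y|>z_l$ in (b). Summing over their tiers gives the first term in each formula.

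Otherwise the serving BS is an added neighbor, and $|y|=x$. It is the neighbor closest to $o$ in (a), and the stronger BS in (b). Its tier must be $k$. Averaging over $\Phi$ again gives $\sigma_k$, and the serving BS contributes no factor $1-w$. This gives the second term in each formula.

\emph{Step 4: Case (c).}
Let $r=\min\{r_1,1\}$. Within distance $r/2$ of $y$, every competitor has biased power at most $c\,r^{-\alpha_{\max}}$. At distance $t\le1$, the biased power of $b$ is at least $c't^{-\alpha_{\min}}$. Hence $C(b)$ contains a disc of radius $c\,r^{1/\gamma}$, and
\[
e^{-\mu|C(b)|}\le e^{-c\mu}+\sum_{(y',l)\in\Phi}e^{-c\mu|y'-y|^{2/\gamma}}.
\]
Insert this in \eqref{eq:palm}. The Mecke equation and \eqref{eq:dom} give $\Delta_k=O(\mu^{-\gamma})$.

For the lower bound, choose tiers with $\alpha_j=\alpha_{\min}$ and $\alpha_l=\alpha_{\max}$. Suppose $b=(y,j)$ has a tier-$l$ neighbor within distance $d=\mu^{-\gamma/2}$. At distance $t$ from $y$, the neighbor's biased power is at least $P_lB_l(2\max\{t,d\})^{-\alpha_l}$. So there is a constant $t_*>0$ such that the neighbor beats $b$ whenever $c\,d^{1/\gamma}<t<t_*$. Suppose also that each of six $60^\circ$ cones at $y$ contains a tier-$j$ BS within distance $t_*/2$. Then $C(b)\subset\mathsf B(y,t_*/2)$ as in Appendix~\ref{ap:exp}, and so $|C(b)|\le c'/\mu$.

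Restrict to a tier-$k$ serving BS with $x\in[1,2]$. Take a fixed unit disc at distance more than $t_*+1$ from all the discs $\{|y|\le z_i\}$. The probability that $H$ consists of a single tier-$j$ point in this disc is bounded below. The unmarked processes are independent of $H$, and their densities are bounded below near the disc. For large $\mu$, the required neighbors are therefore present with probability at least $cd^2$. On this event $\chi e^{-\mu V}\ge c'$ and $V>0$. Thus $\Delta_k\ge c\mu^{-\gamma}$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:thin}}\label{ap:thin}
\emph{(a)} For $b=(y,j)$ we have $\Lambda(D(u,b))=\pi|u-y|^2/v_j$. Intersecting $C(b)$ with the disc of area $t$ about $y$ gives $\E^b\min\{|C(b)|,t\}\ge v_j(1-e^{-t/v_j})$. Now use the identity $1-e^{-\mu v}=\int_0^\infty\mu^2e^{-\mu t}\min\{v,t\}\dd t$. Together with $\E^b|C(b)|=v_j$, it gives
\begin{equation}\label{eq:abar}
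\frac{\N_j}{1+\N_j}\le\bar a_j\le\min\{1,\N_j\}.
\end{equation}
This proves the second inequality in (a).

Given $\Phi$, the BSs are active independently, with probabilities $a(b)=1-e^{-\mu|C(b)|}$. The coverage probability is then $\prod_{b\ne b_0}(1-a(b)w(b))$. Since $1-aw\ge(1-w)^a$, Jensen's inequality and the Mecke equation give
\begin{equation}\label{eq:jensen}
\Prob[\SINR>\tau\mid b_0]\ge\exp\Big\{-\int_{D(o,b_0)^c}\ln\frac1{1-w(b)}\,\min\big\{1,\mu\E^b[|C(b)|\mid b_0]\big\}\Lambda(\dd b)\Big\}.
\end{equation}
Integration by parts shows that
\begin{equation}\label{eq:parts}
\lambda_j\int_{|y|>z_j}\ln\frac1{1-w_j}\dd y=T_j\Big(\frac\alpha2\rho_j-\ln(1+\tau/\widehat B_j)\Big)\le\frac\alpha2\rho_j\A_jT .
\end{equation}
Conditioning on $b_0$ removes intensity $T$ in total, so
\[
\E^b[|C(b)|\mid b_0]\le\int e^{-(\pi|u-y|^2/v_j-T)^+}\dd u=v_j(1+T).
\]
A minimum is at most a weighted average, so $\min\{1,\N_j(1+T)\}\le(2+T)\N_j/(1+\N_j)$. Put $c=\frac\alpha2\sum_j\A_j\rho_j\N_j/(1+\N_j)$. Using $e^{-t}\ge1-t$,
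\[
1-\Out_k\ge\int_0^\infty e^{-(1+2c)T-cT^2}\dd T\ge\frac1{1+2c}\Big(1-\frac{2c}{(1+2c)^2}\Big)\ge\frac1{1+4c}.
\]
Thus $\Omega_k\le4c$, which is the first inequality.

\emph{(b)} The cells are ordinary Voronoi cells, and every $\N_j$ equals $\N=\mu/\lambda$, where $\lambda=\sum_j\lambda_j$. Condition on $b_0$. The mean number of marked BSs is $M=T\sum_j\A_j\rho_j$.

Tile the plane by squares of side $h$, with $9\lambda h^2=1$. Split the squares into nine classes so that the $3\times3$ blocks centered on the squares of one class are disjoint. Some class carries marked intensity at least $M/9$. Let $Q$ be a square of this class, with marked intensity $M(Q)$. With probability at least $M(Q)/e$, its block contains exactly one interferer, and that interferer is marked and lies in $Q$.

The half-disc of radius $h/2$ about this interferer, facing away from $b_0$, then lies in its cell and in the block. It contains a user with probability
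\[
1-e^{-\pi\N/72}\ge\frac{\N}{23+\N}\ge\frac{\min\{1,\N\}}{24}.
\]
These events are independent for different blocks, and each makes a marked BS active. Since $9\cdot24e<600$, the proof of Lemma~\ref{lem:rep} shows that the conditional coverage is at most $\exp(-M\min\{1,\N\}/600)$. Averaging over $T$ and using \eqref{eq:abar} proves (b).

\emph{(c)} Fix $\tau$ with $\rho=Z(\tau)\ge2$, and let $\kappa=(P_2/P_1)^{1/\alpha}<1$. Choose $\lambda_2$ so that $\A_1=1/\rho$, and choose $\mu$ so that $\N_2=1$. By \eqref{eq:abar}, $\widetilde\Omega_1\ge\rho/4$ for every $\kappa$.

For a tier-1 user, $z_2=\kappa x$ and $\pi\kappa^2x^2=v_2T$. A tier-2 BS at distance $z_2\sqrt t$ from $o$ is within $x(1+\kappa\sqrt t)$ of $b_0$. Its cell lies in its Apollonius disc against $b_0$, so
\[
\mu|C(b)|\le\frac{T(1+\kappa\sqrt t)^2}{(1-\kappa^2)^2}.
\]
Use this bound for tier 2 in \eqref{eq:jensen}, and bound the minimum by $1$ for tier 1. Let $\kappa\to0$ with $\tau$ fixed. Dominated convergence and \eqref{eq:parts} give
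\[
\liminf_{\kappa\to0}(1-\Out_1)\ge\int_0^\infty e^{-(1+\alpha/2)T-(\alpha/2)\rho T^2}\dd T\ge e^{-1-\alpha}\rho^{-1/2},
\]
where the last step keeps only $T\le\rho^{-1/2}$. Hence $\limsup_{\kappa\to0}\Omega_1/\widetilde\Omega_1\le4e^{1+\alpha}\rho^{-1/2}$. This tends to $0$ as $\tau\to\infty$.\hfill$\square$

\end{document}
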